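\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ans}{ans}
\DeclareMathOperator{\Eval}{Eval}
\DeclareMathOperator{\Merge}{Merge}

\title{Tight Lower Bounds for Dynamic Convex Layers,\\ and Unconditional Bounds for Dynamic Hypervolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that maintaining the convex layers of $n$ points in the plane is essentially as hard as recomputing them. Dallant and Iacono [ESA 2022] proved that supporting updates and queries for the size of the $i$'th layer takes $n^{1/2-o(1)}$ time per operation under the OMv conjecture. We prove a bound of $n^{1-o(1)}$, which is optimal up to the $o(1)$ term. It holds for amortized time, for insertions only, and already for maintaining the number of layers. It follows from the Orthogonal Vectors conjecture, and also from the hardness of satisfiability for arbitrary Boolean formulas. For data structures which access the points through orientation tests, we show without any conjecture that the complexity is $\Theta(n)$. Finally, we answer a question of Dallant and Iacono by extending their unconditional $\Omega(\sqrt n)$ bound for the Hypervolume Indicator in $\R^3$ to $\Omega(n^{1-1/k})$ in $\R^{2k-1}$. Like theirs, this last bound is for long machine words.
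\end{abstract}

\section{Introduction}

In 1981, Overmars and van Leeuwen \cite{OvL} showed how to maintain the convex hull of a planar point set in polylogarithmic time per update. Repeatedly removing the vertices of the hull partitions the set into its \emph{convex layers}, which Chazelle \cite{Chazelle} computed in $O(n\log n)$ time. One update moves each point by at most one layer, and the decomposition can be repaired quickly when there are few layers (see L\"offler and Mulzer \cite{LM}). To our knowledge, no truly sublinear update time is known in general.

Dallant and Iacono \cite{DI} made the first systematic study of conditional lower bounds for dynamic geometric problems. They reduced P\u{a}tra\c{s}cu's Multiphase problem \cite{Patrascu} to about a dozen of them, including that of reporting the size of a convex layer. This gave polynomial bounds under the 3SUM and APSP conjectures, and bounds of up to $n^{1/2-o(1)}$ under the Online Matrix-Vector Multiplication (OMv) conjecture \cite{HKNS}. Building on work of Chan \cite{Chan} and Frandsen et al.\ \cite{FHM}, they also proved an unconditional $\Omega(\sqrt n)$ bound for the Hypervolume Indicator in $\R^3$. Jin and Xu \cite{JX} obtained $n^{1-1/k-o(1)}$ for the volume of a union of unit cubes in $\R^{2k-1}$ from a generalization of the OMv conjecture. Dallant and Iacono asked whether these higher-dimensional bounds can be made unconditional as well.

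The 3SUM and APSP conjectures have since been refuted by Alman and Vassilevska Williams \cite{AVW}. Ko \cite{Ko} proved an unconditional $\Omega((\log n/\log\log n)^2)$ cell-probe bound for the Multiphase problem with worst-case updates, and transferred it to several geometric problems. For convex layers, the best lower bound we know of is still the $n^{1/2-o(1)}$ of \cite{DI}.

In this paper we close the gap for convex layers and answer the question on hypervolume. The main construction makes the peeling process evaluate Boolean formulas. Peeling processes have been used to simulate circuits before, for envelopes of segments \cite{Hershberger} and for a list-based generalization of convex layers \cite{DLM}. Here the process is ordinary planar hull peeling, and a few insertions change the inputs of almost all the simulated formulas at once.

\subsection{Setting and computational model}

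Unless we say otherwise, the model is the Word RAM with words of $w=\Theta(\log n)$ bits, and randomized algorithms are Las Vegas. A data structure holds at most $n$ objects. It is \emph{incremental} if it supports insertions, and \emph{fully-dynamic} if it also supports deletions. We write $t_p$ for its expected preprocessing time. It has amortized update and query times $t_u,t_q\geq 1$ if, after preprocessing, any $a$ updates and $b$ queries take $O(at_u+bt_q)$ expected time.

A \emph{formula} is a binary tree with $\wedge$ or $\vee$ at each inner node and a literal at each leaf. Its size is its number of leaves. We use the following conjecture about a problem studied by Abboud et al.\ \cite{AHVW} and by Abboud and Bringmann \cite{AB}.

\begin{conjecture}[Formula-Pair conjecture]\label{conj:fp}
There are no constants $\varepsilon,c>0$ for which the following problem can be solved in $O(N^{2-\varepsilon}s^c)$ expected time: given a formula $F$ of size $s$ and two lists $A,A'$ of $N$ strings of at most $s$ bits, decide whether $F(a,a')=1$ for some $a\in A$ and $a'\in A'$.
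\end{conjecture}

Either of the following assumptions implies Conjecture~\ref{conj:fp}.
\begin{itemize}
\item \emph{The Orthogonal Vectors (OV) conjecture}, which excludes time $N^{2-\varepsilon}d^{O(1)}$ for the particular formula $\bigwedge_{i\leq d}(\neg a_i\vee\neg a'_i)$.
\item \emph{Satisfiability of formulas with $v$ variables and size $2^{o(v)}$ requires $2^{(1-o(1))v}$ time.} For the implication, let $A$ and $A'$ list the assignments to the two halves of the variables. This assumption in turn follows from NC-SETH \cite{AHVW}.
\end{itemize}
The recently announced refutations of ETH and SETH concern CNF formulas of bounded width. They leave open whether exhaustive search can be beaten exponentially even for general CNF formulas \cite{MIT}, and are not known to refute either assumption above. We know of no implication between Conjecture~\ref{conj:fp} and the OMv conjecture.

\subsection{Main results}

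\paragraph{Convex Layer Size:} Maintain a set of points in $\R^2$ under queries which, given $i$, return the number of points on the $i$'th convex layer (zero if there is no such layer).

\paragraph{Counting Convex Layers:} Maintain a set of points in $\R^2$ under queries which return its number of convex layers.

\begin{theorem}\label{thm:main}
Assume the Formula-Pair conjecture, and let $\varepsilon>0$. No incremental data structure for Convex Layer Size or for Counting Convex Layers has polynomial $t_p$ and
\[t_u+t_q=O(n^{1-\varepsilon}).\]
This holds even if the points have polynomially bounded integer coordinates and no three are collinear. Under the OV conjecture, it holds even if in addition every layer has at most $11$ points at query time.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Problem} & \textbf{Previous lower bound} & \textbf{New lower bound}\\
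\midrule
Convex Layer Size & $n^{1/2-o(1)}$ from OMv \cite{DI} & $n^{1-o(1)}{}^{\ \dag}$, $\ \Omega(n)^{\ \ddag}$\\
Counting Convex Layers & & $n^{1-o(1)}{}^{\ \dag}$, $\ \Omega(n)^{\ \ddag}$\\
\midrule
Hypervolume Indicator in $\R^{2k-1}$ & $\Omega(\sqrt n)^{\ \#}$ \cite{DI} & $\Omega(n^{1-1/k})^{\ \#}$\\
Klee's measure, unit cubes in $\R^{2k-1}$ & $\Omega(\sqrt n)^{\ \#}$ \cite{DI} & $\Omega(n^{1-1/k})^{\ \#}$\\
 & $n^{1-1/k-o(1)}$, conditional \cite{JX} & \\
\bottomrule
\end{tabular}
\caption{Bounds on $t_u+t_q$. All new bounds hold for amortized time in the incremental setting. The first two problems have an $O(n)$ upper bound. $\dag$: from Formula-Pair (\S\ref{sec:layers}). $\ddag$: unconditional, in the orientation-test model (\S\ref{sec:orient}). $\#$: unconditional, with long words (\S\ref{sec:hv}, \S\ref{sec:further}).}
\label{tab}
\end{table}

Table~\ref{tab} lists our bounds. Under Conjecture~\ref{conj:fp} they give the following picture.
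\begin{itemize}
\item There is no polynomial trade-off between updates and queries for convex layers. Up to subpolynomial factors, one may as well recompute at every update or at every query.
\item Counting convex layers is polynomially harder than counting layers of maxima in the plane. The latter is the longest increasing subsequence problem, which admits truly sublinear updates \cite{KS}.
\item Approximating the size of a layer within any factor is just as hard, because our queries only distinguish size $0$ from size $1$.
\end{itemize}
We do not obtain an unconditional polynomial bound on the Word RAM with logarithmic words, and we do not improve the bounds for the other problems of \cite{DI}.

\section{The general approach}

A reduction from the Multiphase problem stores a $\sqrt n\times\sqrt n$ table, and each operation acts on one row or column of it. Our reductions instead store a few sequences of length close to $n$ on parallel lines. Peeling scans these sequences side by side. Inserting a few points at the start of one sequence changes how it is aligned with the others during the entire scan.

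\subsection{Column systems}

A \emph{column system} is a finite set of points $(j,H)$ with $j\in\{0,\ldots,m+1\}$. We call $j$ the \emph{column} and $H$ the \emph{height} of the point. A \emph{step} removes the vertices of the lower convex hull. The step is \emph{clean} if every column is non-empty before it, and every point that it does not remove lies strictly above the lower hull. Adding an affine function of $j$ to all heights changes neither the points removed nor cleanness. We call this operation a \emph{shear}.

The first lemma turns steps into convex layers. For a bound $B$ on the heights, define
\[\pi(j,H)=\frac{(j,\,1)}{H}\qquad\text{and}\qquad a_\tau=\frac{(-1/2,\,-1)}{(m+2)B+\tau}\quad(\tau=1,2,\ldots).\]
The map $\pi$ sends each column into a ray from the origin. The \emph{anchors} $a_\tau$ lie on one further ray, and we call $(m+2)B+\tau$ the height of $a_\tau$.

\begin{lemma}\label{lem:frame}
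Let $C$ be a column system with heights in $[1,B]$ whose first $T$ steps are clean. For $\tau\leq T$, the $\tau$'th convex layer of $\pi(C)\cup\{a_1,\ldots,a_T\}$ consists of $a_\tau$ and the images of the points removed in step $\tau$. These layers are unchanged by any perturbation which preserves the orientation of all non-collinear triples.
\end{lemma}

\begin{proof}
To an affine function $f(x)=\lambda x+\mu$ associate the open halfplane $\lambda X+\mu Y<1$. It contains $\pi(j,H)$ if and only if $f(j)<H$, and it contains an anchor of height $H$ if and only if $-f(1/2)<H$. Equality corresponds to the boundary line.

Suppose by induction that the first $\tau-1$ layers are as claimed, and remove them. Let $H'>(m+2)B$ be the height of $a_\tau$. Let $H_0$ and $H_{m+1}$ be the lowest remaining heights in columns $0$ and $m+1$. Consider the following functions $f$.
\begin{itemize}
\item The function whose graph contains a given edge of the lower hull. All other column points lie strictly above this graph. Its slope is at most $B$ in absolute value, so $|f(1/2)|\leq(m+2)B<H'$.
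\item The function with $f(0)=H_0$ and $f(1/2)=-H'$. It is negative at every $j\geq1$.
\item The function with $f(m+1)=H_{m+1}$ and $f(1/2)=-H'$. Its slope exceeds $B$, so it is negative at every $j\leq m$.
\end{itemize}
In each case the boundary line contains two of the remaining points, and the open halfplane contains all the others. So each pair is a hull edge. These edges form a cycle through $a_\tau$ and the images of the lower hull vertices, which is therefore the next layer. That they are hull edges is certified by non-collinear triples alone, which gives the last claim.
\end{proof}

Our dynamic instances have stages $\delta=0,\ldots,N-1$. At stage $\delta$, column $j$ holds the items of a sequence whose indices lie in the window
\begin{equation}\label{eq:window}
I_j(\delta)=\{b\in\Z: -(m+1-j)\delta\leq b<N+j\delta\}.
\end{equation}
Every window grows with $\delta$, so passing to the next stage takes only insertions. Moreover $I_j(\delta)=I_0(\delta)+j\delta$. A scan of the columns from the bottom therefore meets the indices $t,t+\delta,t+2\delta,\ldots$ together, for each $t\in I_0(\delta)$ in turn.

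\subsection{An example: orientation tests}\label{sec:orient}

We first use three columns to settle the model in which a data structure learns about the points only by testing the orientation of triples. The adversary is of the kind that Erickson and Seidel \cite{ES} used for detecting collinear points.

\begin{theorem}\label{thm:orient}
In this model, an incremental data structure for Convex Layer Size or Counting Convex Layers needs $\Omega(n^2)$ tests on some sequence of $O(n)$ operations starting from the empty set. This holds even if no three points are collinear.
\end{theorem}

\begin{proof}
Let $m=1$ and $B=100N$. At stage $\delta$, column $j$ has one point for each $b\in I_j(\delta)$. Its height is $20(b+2N)$ for $j\in\{0,2\}$, and $20(b+2N)-5$ for $j=1$. We store the images under $\pi$ together with the first $N+2\delta$ anchors, and make one query per stage. There are at most $12N$ points in all.

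Take one point from each column, with indices $b_0,b_1,b_2$ and heights $H_0,H_1,H_2$. The orientation of this triple is the sign of
\[\gamma=\frac{H_0+H_2}{2}-H_1=10(b_0+b_2-2b_1)+5,\]
up to a fixed convention. The triples $(t,t+\delta,t+2\delta)$ have $\gamma=5$, so the middle point is below the segment joining the other two. Each step at stage $\delta$ thus removes one such triple, and by Lemma~\ref{lem:frame} there are $N+2\delta$ layers.

Fix $0\leq t,\delta<N$. Modify the input by lowering the two outer points of the triple $(t,t+\delta,t+2\delta)$ by $4$ and raising its middle point by $2$. This triple now has $\gamma=-1$. For every other triple with one point per column, $\gamma$ drops by at most $4$ and keeps its sign.

No other orientation changes either. Indeed, an orientation is the sign of a determinant with rows $(j,1,H)$ for column points and $(-1/2,-1,H)$ for anchors. If two of the points share a ray, the sign depends only on the rays and on the order along them. For an anchor of height $H'>3B$ and points in columns $j\neq j'$, the determinant is $\pm H'(j-j')$ plus terms of total size at most $2B$.

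At stage $\delta$ of the modified input, the middle point of the chosen triple survives the step which removes the outer two. From then on the middle column lags by one index, so $\gamma>0$ at every later step. One point is left after $N+2\delta$ steps, and it forms an extra layer. Hence the data structure must test the chosen triple, since otherwise it gives the same answer on both inputs. There are $N^2$ such triples.

To remove collinearities, move each point at distance $\rho$ from the origin by $\eta\rho^2$, perpendicularly to its ray and counterclockwise. For small $\eta>0$ all non-collinear triples keep their orientation. A triple from a single ray gets an orientation which depends only on its order, so the argument is unaffected.
\end{proof}

The matching upper bound is folklore. Let $R_i$ and $R'_i$ be what remains of $S$ and of $S\cup\{p\}$ after $i$ layers are removed. Removing hull vertices preserves inclusion, so $R_i\subseteq R'_i$. We have $R'_i=R_i\cup\{p\}$ until $p$ is removed, and $R'_{i+1}\subseteq R_i$ from then on. Thus an update moves each old point by at most one layer. The new $i$'th layer is therefore the hull of the not yet peeled points among the old layers $i-1,i,i+1$ and the inserted point, if any. A constant number of convex polygons can be merged in linear time by a radial merge and a Graham scan, using orientation tests only. This gives $t_u=O(n)$ and $t_q=O(1)$.

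\section{Convex layers on the Word RAM}\label{sec:layers}

We reduce from a generalization of Formula-Pair. Throughout this section $r\geq1$ is a constant.

\paragraph{Formula Progression:} Given a formula $F$ of size $s$ and arrays $X_1,\ldots,X_r$ of bit strings, indexed by $0,\ldots,N-1$, compute $\ans(\delta)$ for all $0\leq\delta<N$. Here $\ans(\delta)=1$ if there is an integer $t$ such that all indices $t+j\delta$ $(1\leq j\leq r)$ are in range and
\[F\bigl(X_1[t+\delta],X_2[t+2\delta],\ldots,X_r[t+r\delta]\bigr)=1,\]
and $\ans(\delta)=0$ otherwise.

\medskip
The \emph{right depth} of a formula is the largest number of edges to right children on a root-to-leaf path. It is at most the size.

\begin{theorem}\label{thm:reduction}
Consider an instance of Formula Progression with right depth at most $h$, where $h\geq1$. One can construct planar point sets $S_0\subseteq\cdots\subseteq S_{N-1}$ with $n=O(Nsh^3)$ points in total, and integers $T_\delta$, such that
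\[S_\delta\text{ has exactly }T_\delta+\ans(\delta)\text{ convex layers.}\]
Layer $T_\delta+1$ has $\ans(\delta)$ points, and every layer has at most $r+2h+5$ points. The coordinates are integers bounded by $n^{O(1)}$, and no three points are collinear. The construction is deterministic and takes $n\log^{O(1)}n$ time.
\end{theorem}

To prove this, we evaluate formulas on a simple register machine, and then simulate that machine by a column system.

\subsection{A register machine}

The machine has registers $e_0,\ldots,e_{m+1}$, with $e_0=e_{m+1}=0$ at all times. An instruction is a pair $(j,\theta)$ with $1\leq j\leq m$ and $\theta\in\{0,1,2\}$. Its effect is
\[e_j\leftarrow\left\lfloor\frac{e_{j-1}+e_{j+1}+\theta}{2}\right\rfloor.\]
A run is \emph{legal} if all values stay in $\{0,1\}$. The instruction $(j,0)$ computes $e_{j-1}\wedge e_{j+1}$, and $(j,1)$ computes $e_{j-1}\vee e_{j+1}$. If both neighbours are $0$, then $(j,2\ell)$ writes the bit $\ell$.

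A \emph{program} on input strings $x_1,\ldots,x_r$ is a list of instructions. Each one is either fixed, or of the form $(j,2\ell)$ with $j\leq r$ and $\ell$ a literal of $x_j$. In particular, the string $x_j$ is read only by instructions on register $j$.

\begin{lemma}\label{lem:program}
Let $F(x_1,\ldots,x_r)$ have size $s$ and right depth at most $h$, and let $m=r+2h+2$. There is a program of length $O(sm)$ which, started with $e_1=\cdots=e_{m-1}=0$, runs legally, replaces $e_m$ by $e_m\vee F(x_1,\ldots,x_r)$, and returns all other registers to $0$.
\end{lemma}

\begin{proof}
For $3\leq p\leq m$ and $\theta\in\{0,1\}$, let $\Merge(p,\theta)$ be the list
\[(p-1,\theta),\quad(p-2,0),\quad(p,1),\quad(p-1,0).\]
Suppose that $e_{p-3}=e_{p-1}=e_{p+1}=0$. The first instruction puts $e_{p-2}\wedge e_p$ (if $\theta=0$) or $e_{p-2}\vee e_p$ (if $\theta=1$) in register $p-1$. The second clears register $p-2$, the third copies the result to register $p$, and the fourth clears register $p-1$.

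For a subformula $G$ of right depth $h'$ and $r+2h'\leq p\leq m$, we define a program $\Eval(G,p)$. Started with $e_0=\cdots=e_{p+1}=0$, its only net effect is to put the value of $G$ in register $p$.
\begin{itemize}
\item If $G$ is a literal $\ell$ of $x_j$, execute $(j,2\ell)$. Then for $i=j,\ldots,p-1$ execute $(i+1,1)$ and $(i,0)$, which moves the bit from register $i$ to register $i+1$.
\item If $G$ has left child $G_1$ and right child $G_2$, execute $\Eval(G_1,p)$, $\Eval(G_2,p-2)$ and $\Merge(p,\theta)$, where $\theta$ is given by the gate. The second call is allowed because $G_2$ has right depth at most $h'-1$ and $e_0=\cdots=e_{p-1}=0$.
\end{itemize}
The required program is $\Eval(F,m-2)$ followed by $\Merge(m,1)$. It has $O(m)$ instructions per leaf and four per inner node.
\end{proof}

\subsection{Simulating the machine by peeling}

The value of register $j$ will be the number of steps by which column $j$ is behind schedule. We say that a point of column $j$ with height $y+2j^2$ has \emph{level} $y$.

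Consider a legal run of $K$ instructions, numbered from $0$, which starts with all registers $0$. Its column system is defined as follows. If instruction $\kappa$ is $(j,\theta)$, set $\sigma=5\kappa$ and put
\begin{itemize}
\item in each column other than $j$, five points at levels $\sigma+1,\ldots,\sigma+5$;
\item in column $j$, a \emph{cluster} of three points at levels $\sigma+3+\frac\theta2+\frac i8$ for $i=1,2,3$, and one point at level $\sigma+5$.
\end{itemize}
The gap below the cluster makes column $j$ wait, which erases its old delay. The delays of its two neighbours then decide when the cluster appears on the hull.

\begin{lemma}\label{lem:sim}
The first $5K$ steps of this column system are clean. Let $0\leq\kappa\leq K$, and let $e_j$ be the value of register $j$ after $\kappa$ instructions. After $5\kappa$ steps, column $j$ consists of its points of level greater than $5\kappa$, together with its point of level $5\kappa$ if and only if $e_j=1$.
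\end{lemma}

\begin{proof}
The claim holds for $\kappa=0$. Assume it for some $\kappa<K$ and set $\sigma=5\kappa$. Let $(j,\theta)$ be the next instruction and $e'\in\{0,1\}$ its result. We go through the steps $\tau=\sigma+1,\ldots,\sigma+5$, maintaining that before step $\tau$:
\begin{enumerate}
\item[(a)] the lowest point of each column $i\neq j$ has level $\tau-e_i$;
\item[(b)] every remaining point has level greater than $\tau-2$.
\end{enumerate}
Both properties hold for $\tau=\sigma+1$.

Suppose that the lowest point of a column $i$ has level $y\leq\tau$. The line of slope $4i$ through it meets any other column $i'$ at level $y-2(i'-i)^2\leq\tau-2$. By (b), all other points are strictly above this line, so the point is removed in step $\tau$. This applies to every column $i\neq j$, which preserves (a). It also shows that the point of level $\sigma$ in column $j$, if present, is removed in step $\sigma+1$. All other points of column $j$ have level greater than $\sigma+3$, so (b) holds throughout the five steps.

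Now suppose that the lowest point of column $j$ is the $i$'th cluster point. The lowest points of columns $j-1$ and $j+1$ are vertices of the lower hull. The segment joining them meets column $j$ at level
\[\tau+2-\frac{e_{j-1}+e_{j+1}}2.\]
This is a multiple of $1/2$, so the cluster point is not on the segment and the step is clean. The point is removed if and only if it is below the segment, that is, if and only if
\[\tau>\sigma+1+\frac{e_{j-1}+e_{j+1}+\theta}{2}+\frac i8.\]
As $\tau$ is an integer and $0<i/8<1/2$, this is equivalent to $\tau\geq\sigma+2+e'$.

The cluster is therefore removed in steps $\sigma+2+e'$, $\sigma+3+e'$ and $\sigma+4+e'$. If $e'=0$, step $\sigma+5$ removes the point of level $\sigma+5$ from column $j$. If $e'=1$, that point remains. Together with (a), this is the claim for $\kappa+1$. In the steps where the lowest point of column $j$ is not a cluster point, every column loses its lowest point, so these steps are clean too.
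\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Append a validity bit equal to $1$ to every string, and let $X_j[b]$ be the all-zero string for $b\notin\{0,\ldots,N-1\}$. Take the conjunction of $F$ with the $r$ validity bits, attaching each as a right child. The right depth is still at most $h$, and the formula is now false whenever an index is out of range. Take its program from Lemma~\ref{lem:program}. Let $g=O(sm)$ be its length and $\Delta=5g$.

One execution of the program gives each column a set of levels in $(0,\Delta]$. For $1\leq j\leq r$, the set given to column $j$ depends only on $x_j$. For the other columns it does not depend on the input at all. Let $Z(j,b)$ be this set, taking $x_j=X_j[b]$ when $1\leq j\leq r$. Define $C_\delta$ to be the column system in which column $j$ has the levels
\[\{b\Delta+y:\ b\in I_j(\delta),\ y\in Z(j,b)\}.\]
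By \eqref{eq:window} we have $C_0\subseteq\cdots\subseteq C_{N-1}$.

To analyse $C_\delta$, apply the shear which raises column $j$ by $(m+1-j)\delta\Delta$. Writing $b=t+j\delta$, the levels of column $j$ become
\[\{(t+(m+1)\delta)\Delta+y:\ -(m+1)\delta\leq t<N,\ y\in Z(j,t+j\delta)\}.\]
This is exactly the column system of the run which, for $t=-(m+1)\delta,\ldots,N-1$ in order, executes the program on $X_1[t+\delta],\ldots,X_r[t+r\delta]$. This range contains every $t$ with $0\leq t+\delta<N$. So the run ends with $e_m=\ans(\delta)$ and all other registers $0$.

Set $T_\delta=(N+(m+1)\delta)\Delta$. By Lemma~\ref{lem:sim}, the first $T_\delta$ steps of $C_\delta$ are clean and leave exactly $\ans(\delta)$ points.

Translate the unsheared systems $C_\delta$ upwards by $(m+1)N\Delta+1$, so that all heights lie in $[1,B]$ for a common integer $B=O(mN\Delta+m^2)$. Let
\[S_\delta=\pi(C_\delta)\cup\{a_1,\ldots,a_{T_\delta}\}.\]
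These sets are nested, because $T_\delta$ increases with $\delta$. By Lemma~\ref{lem:frame}, $S_\delta$ has $T_\delta$ layers of at most $m+3=r+2h+5$ points, followed by a single point if $\ans(\delta)=1$ and by nothing otherwise. The number of points is at most $(m+3)T_{N-1}=O(Nsh^3)$.

It remains to round. The coordinates are rationals with numerators and denominators bounded by $n^{O(1)}$. Hence every non-zero orientation determinant has absolute value at least $n^{-O(1)}$. Choose a prime $p$ with $n<p\leq2n$ and scale the plane by a sufficiently large fixed power of $n$. Then move the $i$'th point of $S_{N-1}$ by less than $2p$ to an integer point congruent to $(i,i^2)$ modulo $p$, as in Erd\H{o}s's construction of grid points with no three on a line. No non-zero orientation changes, so the layers are preserved by Lemma~\ref{lem:frame}. Every orientation determinant is now congruent to a Vandermonde determinant which is non-zero modulo $p$.
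\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that such a data structure exists, with $\varepsilon<1$. Given a Formula-Pair instance, let $X_1$ be two consecutive copies of $A$, and let $X_2$ be two consecutive copies of $A'$. The pair $(A[i],A'[i'])$ occurs for $\delta=N+i'-i$. So the instance is positive if and only if some $\ans(\delta)$ equals $1$.

Apply Theorem~\ref{thm:reduction} with $r=2$ and $h=s$, which gives $n=O(Ns^4)$. Starting from the empty set, we pass through $S_0,S_1,\ldots$ by insertions and read each $\ans(\delta)$ from one query. Apart from initialization, this takes $O(n^{2-\varepsilon})=O(N^{2-\varepsilon}s^8)$ expected time.

Initializing an empty structure of capacity $n$ may take time $O(n^c)$ for some $c\geq1$. To absorb this, cut both lists into groups of $\lceil N^{1/c}\rceil$ strings, and initialize a single structure of capacity $O(N^{1/c}s^4)$. Treat each pair of groups as above, recording all memory writes and reverting them afterwards. The total expected time is $O(Ns^{4c}+N^{2-\varepsilon/c}s^8)$, contradicting Conjecture~\ref{conj:fp}.

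For OV, bracket the conjunction $\bigwedge_i(\neg a_i\vee\neg a'_i)$ to the left. Then we may take $h=2$, and $r+2h+5=11$.
\end{proof}

The $O(n)$ upper bound of Section~\ref{sec:orient} shows that the exponent in Theorem~\ref{thm:main} is optimal.

\section{An unconditional lower bound for the Hypervolume Indicator in $\R^{2k-1}$}\label{sec:hv}

\paragraph{Hypervolume Indicator in $\R^d$:} Maintain a set of boxes of the form $[0,p_1]\times\cdots\times[0,p_d]$ under queries for the volume of their union.

\medskip
In this section we use the cell-probe model with cells and addresses of $w\geq\log n$ bits, and integer coordinates of $O(w)$ bits. Only memory accesses are counted, so the bound also applies to the Word RAM with the same $w$.

\begin{theorem}\label{thm:hv}
Fix $k\geq2$. Every incremental data structure for the Hypervolume Indicator in $\R^{2k-1}$ with polynomial $t_p$ satisfies
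\[t_u+t_q=\Omega\left(\min\left\{n^{1-1/k},\ \frac{w}{\log(nw)}\right\}\right).\]
In particular $t_u+t_q=\Omega(n^{1-1/k})$ whenever $w\geq n^{1-1/k}\log n$.
\end{theorem}

Let $r=k-1$, $W=2^w$ and $[W]=\{1,\ldots,W\}$. We reduce from the following static problem. We store a tensor with entries $M_{i,\mathbf j}\in[W]$, for $i\in[N]$ and $\mathbf j=(j_1,\ldots,j_r)\in[N]^r$. A query consists of vectors $v^1,\ldots,v^r\in[W]^N$ and asks for the $N$ integers
\[Y_i=\sum_{\mathbf j}M_{i,\mathbf j}\,v^1_{j_1}\cdots v^r_{j_r}.\]
For $r=1$, lower bounds of the following kind are due to Frandsen et al.\ \cite{FHM} and Clifford et al.\ \cite{CGL}. Our proof adapts the cell-sampling argument of the latter to tensors.

\begin{lemma}\label{lem:tensor}
Suppose that a Las Vegas structure for this problem writes at most $C$ cells during preprocessing and makes at most $t$ probes per query, where $C,t\geq2$. Both bounds are in expectation over its random bits and over a uniform tensor and query. If $\log C=O(w)$, then
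$t=\Omega(\min\{N^{r+1},\,Nw/\log(Cw)\})$.
\end{lemma}

\begin{proof}
An affine subspace of dimension $g$ contains at most $W^g$ points with all coordinates in $[W]$, since some $g$ coordinates determine the others.

We first claim that if a set of queries has density at least $2^{r-1}W^{-N/2}$, then its tensors $v^1\otimes\cdots\otimes v^r$ span a space of dimension at least $(N/2)^r$. For $r=1$ this follows from the previous remark. For $r>1$, call $v^1$ heavy if its extensions in the set have density at least $2^{r-2}W^{-N/2}$. At least a $W^{-N/2}$ fraction of all $v^1$ are heavy, so at least $N/2$ heavy vectors are linearly independent. Each contributes dimension at least $(N/2)^{r-1}$ by induction, and these contributions form a direct sum.

Now fix the random bits so that the two expectations are at most $2C$ and $2t$. By Markov's inequality, at least half of all tensors use at most $8C$ cells and at most $8t$ probes on average. Fix such a tensor $M$. At least half of the queries make at most $16t$ probes on it.

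The differences between written addresses have at most $64C^2w$ prime divisors in total. So these addresses are distinct modulo some prime $p\leq(Cw)^{O(1)}$. Form a table with $p$ slots, storing each written address with its contents in the slot given by its residue. A probe to any address, written or not, can be answered from one slot. Say that a set of slots \emph{resolves} a query if all probes of that query go to these slots.

There are at most $(p+1)^{16t}$ sets of at most $16t$ slots. One of them therefore resolves at least a $\frac12(p+1)^{-16t}$ fraction of all queries. Unless $t=\Omega(Nw/\log(Cw))$, this fraction is at least $2^{r-1}W^{-N/2}$, and we assume that it is.

Describe $M$ by $p$, this set of slots and their contents. This takes $O(tw)$ bits. The description determines which queries are resolved, and their answers. By the claim, this imposes at least $(N/2)^r$ independent linear equations on each of the $N$ slices $M_{i,\bullet}$. So at most a $W^{-N^{r+1}/2^r}$ fraction of all tensors share one description. Since half of the tensors have a description, $2^{O(tw)}\geq\frac12W^{N^{r+1}/2^r}$. Thus $t=\Omega(N^{r+1})$.
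\end{proof}

The reduction combines the encoding of numbers as lengths \cite{Chan,DI} with a product of planar staircases, as in \cite{JX}.

\begin{proof}[Proof of Theorem~\ref{thm:hv}]
Let $N=\Theta(n^{1/k})$ and $L=NW$, and name the coordinates $x_1,y_1,\ldots,x_r,y_r,z$. We specify a box by its upper bounds. An omitted bound is $NL$ for $x_a$ and $y_a$, and $N$ for $z$. Let $R_{i,\mathbf j}=\sum_{i'\geq i}M_{i',\mathbf j}\leq L$. We preprocess the following $N^k+O(N)$ boxes.
\begin{itemize}
\item For $a\in[r]$ and $j\in[N-1]$, the \emph{staircase box} $x_a\leq jL$, $y_a\leq(N-j)L$.
\item For every $i$ and $\mathbf j$, the \emph{data box} with $z\leq i$, with $x_a\leq j_aL$ for all $a$, with $y_1\leq(N-j_1)L+R_{i,\mathbf j}$, and with $y_a\leq(N-j_a+1)L$ for $a\geq2$.
\end{itemize}
Given a query, we insert for each $a\in[r]$ and $j\in[N]$ the \emph{vector box} $x_a\leq jL-v^a_j$, $y_a\leq(N-j+1)L$, and ask for the volume $V_0$. Then for $q=1,\ldots,N-1$ we insert the box $z\leq q$ and ask for the volume $V_q$.

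Consider the data box $(i,\mathbf j)$ in the plane $(x_a,y_a)$. The staircase and vector boxes with index $(a,j_a)$ cover all of its projection except the part with
\[j_aL-v^a_{j_a}<x_a\leq j_aL\qquad\text{and}\qquad y_a>(N-j_a)L,\]
up to boundaries. No other staircase or vector box of this plane meets that part. Those of smaller index have $x_a\leq(j_a-1)L$, and those of larger index have $y_a\leq(N-j_a)L$.

Hence the portion of the data box outside all staircase and vector boxes is a box of height $i$ and cross-section $R_{i,\mathbf j}L^{r-1}\prod_av^a_{j_a}$. These portions are disjoint for different $\mathbf j$. For fixed $\mathbf j$, the slab $i-1<z<i$ meets those with $i'\geq i$, and there they are all contained in the one with $i'=i$. Consequently
\[V_q=U_q+L^{r-1}\sum_{i>q}\ \sum_{i'\geq i}Y_{i'},\]
where $U_q$ is the volume of the union of the non-data boxes. Since $U_q$ does not depend on $M$, it can be computed without probes. Taking differences twice recovers $Y_1,\ldots,Y_N$.

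We have used $O(N)$ updates and queries. Lemma~\ref{lem:tensor} with $C=n^{O(1)}$ and $t=O(N(t_u+t_q))$ gives the theorem.
\end{proof}

For $w=\Theta(\log n)$ Theorem~\ref{thm:hv} says nothing, so it does not supersede the conditional bounds of \cite{JX} in that regime.

\section{Further results}\label{sec:further}

\subsection{Other consequences for convex layers}

The statements below apply to both Convex Layer Size and Counting Convex Layers.

\begin{corollary}
Under the Formula-Pair conjecture, no data structure supporting only deletions has $t_p=O(n^{2-\varepsilon})$ and $t_u+t_q=O(n^{1-\varepsilon})$. Moreover, no algorithm answers a sequence of $n$ insertions and queries, given in advance, in time $O(n^{2-\varepsilon})$.
\end{corollary}

\begin{proof}
For the first claim, visit the sets $S_\delta$ in reverse order. For the second, note that the operations in the proof of Theorem~\ref{thm:main} do not depend on the answers.
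\end{proof}

Even polylogarithmic savings would have consequences. If for every $c$ the satisfiability of formulas with $v$ variables and size $v^c$ can be decided in deterministic time $O(2^v/v^c)$, then $\mathsf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathsf{NC}^1$ (see \cite[Section~6]{AHVW}).

\begin{corollary}
Suppose that a deterministic incremental data structure has $t_p=O(n)$ on the empty set and $t_u+t_q=O(n/\log^cn)$ for every $c$. Then $\mathsf{NTIME}[2^{O(n)}]$ is not contained in non-uniform $\mathsf{NC}^1$.
\end{corollary}

\begin{proof}
For a formula of polynomial size, the reduction has $n=2^{v/2}v^{O(1)}$. It runs in time $O(n^2/\log^cn)$ for every $c$.
\end{proof}

The reduction also loses no polynomial factor when it starts from 3SUM, whatever the true exponent of that problem is.

\begin{corollary}
An incremental data structure with $t_p=O(n)$ on the empty set and $t_u+t_q=O(n^\alpha)$ solves 3SUM on $N$ polynomially bounded integers in expected time $N^{1+\alpha}\log^{O(1)}N$.
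\end{corollary}

\begin{proof}
With a polylogarithmic loss, 3SUM reduces to deciding whether an array $A$ of length $O(N)$ has $A[i]+A[j]=A[i+j]$ for some $i,j$ \cite{KPP}. By symmetry we may take $i\leq j$. Put $X_1[2i]=X_2[i]=X_3[2i]=A[i]$, and mark all other positions as unusable by an extra bit. The indices $2i,i+j,2j$ form a progression with difference $j-i$, and the test has a formula of polylogarithmic size. Apply Theorem~\ref{thm:reduction} with $r=3$.
\end{proof}

\subsection{Klee's Measure Problem with unit cubes}

\begin{corollary}
The bound of Theorem~\ref{thm:hv} holds for maintaining the volume of a union of congruent axis-aligned cubes in $\R^{2k-1}$. For both problems it also holds for fully-dynamic data structures which start from the empty set, with time amortized over the entire sequence of operations.
\end{corollary}

\begin{proof}
The first claim uses a standard reduction (see \cite{Bringmann}). Let $d=2k-1$ and $\Lambda=NL$. Replace the box with corner $p$ by the cube $\prod_i[p_i-\Lambda,p_i]$. Add the $2^d-1$ cubes which fill the orthants of $[-\Lambda,\Lambda]^d$ other than the positive one. The volume increases by exactly $(2^d-1)\Lambda^d$.

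For the second claim we may assume $t_u+t_q\leq n$. Insert the initial boxes one at a time. Then answer $n$ independent uniform tensor queries, deleting the added boxes after each. A uniformly chosen round has expected cost $O(N(t_u+t_q))$. Everything before that round is a randomized preprocessing of polynomial expected length, so Lemma~\ref{lem:tensor} applies.
\end{proof}

\end{document}
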